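\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\B{{\mathbb B}}
\renewcommand\S{{\mathbb S}}
\renewcommand\P{{\mathbb P}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\title{Ambient Lipschitz geometry of complex algebraic plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify complex algebraic plane curves up to semialgebraic bilipschitz homeomorphisms of $\C^2$. Modulo polynomial automorphisms, this classification coincides with the one by semialgebraic homeomorphisms of $\C^2$. For generic fibres of polynomials no semialgebraicity is needed: a quasisymmetric map between the curves already implies ambient bilipschitz equivalence.
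\end{abstract}

\maketitle

\section{Introduction}

A complex algebraic curve $C\subset\C^2$ can be studied as a metric space with the Euclidean distance, or together with its position in the plane. The bilipschitz classification is known from the first point of view. Here we strengthen it and then treat the second. Curves are reduced and may be reducible. We write $\widetilde C$ for the closure of $C$ in $\P^2$, $L_\infty$ for the line at infinity, and $\mu(C,p)$ for the Milnor number.

\begin{definition}
A homeomorphism $f$ between subsets of Euclidean spaces is \textbf{bilipschitz} if $f$ and $f^{-1}$ are Lipschitz. It is \textbf{quasisymmetric} if there is a homeomorphism $\eta$ of $[0,\infty)$ such that
$$\frac{|f(w)-f(z)|}{|f(w')-f(z)|}\le\eta\left(\frac{|w-z|}{|w'-z|}\right)\quad\text{whenever }w'\ne z.$$
\end{definition}

Bilipschitz maps are quasisymmetric. The quasisymmetric homeomorphisms of $\C^2=\R^4$ are exactly the quasiconformal ones \cite{Hei}. We allow both orientations.

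For germs of plane curves, bilipschitz equivalence of the curves, ambient bilipschitz equivalence and ambient topological equivalence coincide. This is due to Pham and Teissier \cite{PT}, Fernandes \cite{Fer}, and Neumann and Pichon \cite{NP}. Targino \cite{Tar} proved that two affine plane curves are bilipschitz homeomorphic exactly when they have the same Lipschitz graph, which is the resolution graph of $\widetilde C\cup L_\infty$. Fernandes and Jelonek \cite{FJ} treated irreducible space curves by projecting them to the plane. Our first result adds to Targino's equivalence $(2)\Leftrightarrow(3)$ a weaker hypothesis and a stronger conclusion.

\begin{theorem}\label{outer}
For complex algebraic plane curves $C$ and $\Gamma$, the following are equivalent:
\begin{enumerate}
\item there is a quasisymmetric homeomorphism $f\colon C\to\Gamma$ with $\mu(\Gamma,f(p))=\mu(C,p)$ for all $p\in C$;
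\item $C$ and $\Gamma$ are bilipschitz homeomorphic;
\item their Lipschitz graphs are isomorphic;
\item there are compact sets $K\subset\C^2\setminus C$ and $K'\subset\C^2\setminus\Gamma$, and a semialgebraic bilipschitz homeomorphism $\C^2\setminus K\to\C^2\setminus K'$ taking $C$ onto $\Gamma$.
\end{enumerate}
\end{theorem}

In particular, if any quasiconformal homeomorphism of $\C^2$ takes $C$ onto $\Gamma$, then the two curves are bilipschitz homeomorphic.

Birbrair, Fernandes and Jelonek \cite{BFJ} showed that in $\C^n$, $n\geq3$, semialgebraic bilipschitz maps between curves extend to the whole space. In $\C^2$, Zariski's sextics show that $K$ and $K'$ cannot always be empty. Our main result says when they can.

\begin{theorem}\label{ambient}
For complex algebraic plane curves $C$ and $\Gamma$, the following are equivalent:
\begin{enumerate}
\item a semialgebraic bilipschitz homeomorphism of $\C^2$ takes $C$ onto $\Gamma$;
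\item a semialgebraic quasiconformal homeomorphism of $\C^2$ takes $C$ onto $\Gamma$;
\item a semialgebraic homeomorphism of $\P^2$ preserves $L_\infty$ and takes $\widetilde C$ onto $\widetilde\Gamma$;
\item there is a rooted marked diffeomorphism between the exteriors of their minimal resolutions (see Definition \ref{maps}).
\end{enumerate}
\end{theorem}

The topology of the affine pair $(\C^2,C)$ does not determine the Lipschitz geometry, as a line and a parabola show. Polynomial changes of coordinates account for the whole difference, so the theorem on germs has the following global form.

\begin{theorem}\label{aut}
A semialgebraic homeomorphism of $\C^2$ takes $C$ onto $\Gamma$ if and only if there are a polynomial automorphism $\varphi$ and a semialgebraic bilipschitz homeomorphism $H$ of $\C^2$ with $H(\varphi(C))=\Gamma$.
\end{theorem}

The automorphism may be needed even when $C$ and $\Gamma$ are bilipschitz homeomorphic (Example \ref{sextics}). Birbrair and Gabrielov \cite{BG} found a similar phenomenon for germs of real surfaces.

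\begin{definition}
A smooth curve $C$ with reduced equation $P$ is a \textbf{generic fibre} if the rational function $P$ has order $\le0$ along every exceptional curve of the minimal resolution of $\widetilde C\cup L_\infty$.
\end{definition}

All but finitely many fibres of any non-constant polynomial are generic, as one sees by resolving the base points of the pencil of its fibres.

\begin{theorem}\label{generic}
Let $C$ be a generic fibre and $\Gamma$ any complex algebraic plane curve. If there is a quasisymmetric homeomorphism $C\to\Gamma$, then a semialgebraic bilipschitz homeomorphism of $\C^2$ takes $C$ onto $\Gamma$.
\end{theorem}

This is a metric counterpart of Neumann's theorem that the link at infinity determines the embedded topology of a regular fibre \cite{Neu89}. It shows that the Lipschitz graph classifies generic fibres under arbitrary ambient bilipschitz maps. For general curves we do not decide whether the equivalences of Theorems \ref{ambient} and \ref{aut} hold for maps that are not semialgebraic.

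Section \ref{models} contains the topology of resolutions that we need. Section \ref{qs} recovers the Lipschitz graph from the quasisymmetric geometry. In Section \ref{construction} we construct bilipschitz maps and prove Theorems \ref{outer} and \ref{generic}. Theorems \ref{ambient} and \ref{aut} are proved in the last two sections.

\section{Resolutions of plane curves and their exteriors}\label{models}

As in \cite{Tar}, the minimal good resolution of an ordinary double point consists of one blowing up.

\begin{definition}
A \textbf{model} of $C$ is a smooth projective completion $X$ of the minimal good resolution of $(\C^2,C)$ such that the following curves together form a simple normal crossing divisor $D$: the curve $E_\infty$ added at infinity, the exceptional divisors $E_p$ over the singular points $p$ of $C$, and the closure $\widehat C$ of the strict transform of $C$.

A model is a \textbf{resolution} if its map to $\C^2$ extends to a morphism $\pi\colon X\to\P^2$. Its \textbf{root} $R_\infty$ is then the strict transform of $L_\infty$.
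\end{definition}

The \textbf{minimal resolution} is the minimal good resolution of all singular points of $\widetilde C\cup L_\infty$. For it we also put $E_p=\pi^{-1}(p)$ when $p\in\widetilde C\cap L_\infty$. Its dual graph, with the root and the self-intersections of the exceptional curves, is the \textbf{Lipschitz graph}. Each $E_p$, and $E_\infty$, is a tree of rational curves. Objects attached to $\Gamma$ carry a prime.

We recall the plumbing of $D=\bigcup D_i$. Choose holomorphic coordinates with $D=\{uv=0\}$ at each crossing. Choose a smooth retraction $r_i$ of a neighbourhood of $D_i$ onto $D_i$, and a smooth isomorphism of complex line bundles $\mathcal O(D_i)\cong r_i^*N_i$, where $N_i$ is the normal bundle. Take both to be standard near the crossings. The canonical section of $\mathcal O(D_i)$ then identifies a neighbourhood of $D_i$ with one of the zero section of $N_i$. A local equation of $D_i$ is the fibre coordinate times a nowhere zero smooth function.

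The \textbf{exterior} $W$ is the complement in $X$ of the union of small open disc bundles, with corners rounded. Its boundary is a union of circle bundles $M_i$, where $M_i$ lies over $D_i$ with discs around the crossings removed. Let $f_i$ be the oriented fibre of $M_i$, that is, the meridian of $D_i$. Each crossing of $D_i$ and $D_j$ gives a common boundary torus of $M_i$ and $M_j$, with homology basis $f_i,f_j$. The union $Q_c$ of the $M_i$ with $D_i\subset E_c$ is the exterior of a link in $\S^3$. This is the link of $(\widetilde C\cup L_\infty,p)$ if $c=p$, and the link at infinity of $C$ if $c=\infty$. Up to isotopy, $W$ and the $Q_c$ depend neither on the choices nor on further blowing ups at infinity \cite{Dur,Neu81}.

\begin{definition}\label{maps}
Let $X,X'$ be models of $C,\Gamma$. Consider a bijection $D_i\mapsto D_i'$ between the components of $D$ and $D'$ under which $E_\infty,\widehat C$ correspond to $E'_\infty,\widehat\Gamma$.
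\begin{itemize}
\item A \textbf{marked diffeomorphism} of sign $\epsilon=\pm1$ is an orientation-preserving diffeomorphism $W\to W'$ that takes each $M_i$ onto $M_i'$, and takes $f_i$ to $\epsilon f_i'$ in the homology of each boundary torus of $M_i$.
\item A \textbf{log diffeomorphism} is a $C^1$ diffeomorphism $h$ between neighbourhoods of $D$ and $D'$ that pulls back local equations of $D_i'$ to local equations of $D_i$ multiplied by nowhere zero $C^1$ functions.
\end{itemize}
If $X,X'$ are resolutions and $R_\infty$ corresponds to $R'_\infty$, these maps are called \textbf{rooted}.
\end{definition}

Complex conjugation is an isometry of $\C^2$ that extends to $\P^2$ and has sign $-1$. Replacing $\Gamma$ by its conjugate, we can therefore always assume $\epsilon=1$. By simultaneous resolution and Ehresmann's theorem, the members of a connected family in which $\widetilde C\cup L_\infty$ is equisingular are related by rooted marked diffeomorphisms.

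\begin{lemma}\label{plumb}
\begin{enumerate}
\item An isomorphism of the dual graphs that preserves $E_\infty$, the strict transform of the curve, the genera and the self-intersections is induced by a smooth log diffeomorphism between the plumbings.
\item A marked diffeomorphism of sign $1$ yields a log diffeomorphism $X\to X'$ with the same bijection of components. It can be chosen biholomorphic over a neighbourhood of any given finite subset of $D'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Unitary bundle maps $N_i\to N_i'$ that cover diffeomorphisms and are the identity in the crossing charts glue to a log diffeomorphism. In (1) such maps exist because the genera and the degrees agree.

In (2), the marked diffeomorphism preserves the homology basis of each torus. We may thus isotope it to be the identity near the tori, in the crossing charts. A diffeomorphism of circle bundles over oriented surfaces with non-empty boundary, which is a bundle map near the boundary, is isotopic relative to the boundary to a fibre-preserving one (\cite{Wald}, \cite[Chapter VI]{Jaco}). We can make it unitary because $\mathrm{Diff}^+(\S^1)$ deformation retracts to the rotations. Extend these isotopies over a collar in $W$, and extend the resulting map linearly over the disc bundles.

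At a given smooth point of $D'$, and at a point of the corresponding component of $D$, we may take the plumbing to be standard in holomorphic charts. A further isotopy of the bundle map makes it the identity in these charts.
\end{proof}

Let $\B=\C^2\cup\S^3$ be the radial compactification. It maps onto $\P^2$, by the Hopf map on $\S^3$. The closure of $C$ meets $\S^3$ in the union $\Lambda$ of the Hopf fibres over $\widetilde C\cap L_\infty$.

\begin{lemma}\label{smooth}
Let $Y$ be $\P^2$, $\B$ or $\S^4=\C^2\cup\{\infty\}$. Let $F$ be a semialgebraic homeomorphism of $Y$ with $F(\C^2)=\C^2$ and $F(C)=\Gamma$. In the first two cases take the minimal resolutions, and let $S$ be the singular set of $\widetilde C\cup L_\infty$. In the last case take any models, and let $S=\operatorname{Sing}C\cup\{\infty\}$. There is a diffeomorphism $G\colon W\to W'$, preserving orientation if and only if $F$ does, such that:
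\begin{enumerate}
\item $G$ takes each $Q_c$, $c\in S$, and each remaining piece $M_i$ onto the piece that corresponds to it under $F$;
\item $G$ preserves the meridians of $\widehat C$ up to sign, and also that of $R_\infty$ if $Y=\P^2$;
\item if $Y=\B$, the boundary tori of the piece of $R_\infty$ are identified with the peripheral tori of $\Lambda\subset\S^3$, the meridian of $R_\infty$ becomes a Hopf fibre, and $G$ acts on the homology of these tori as $F|_{\S^3}$ does.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho_1$ be the squared distance to $S$ in the real algebraic set $\P^2$ or $\S^4$; on $\B$, pull it back from $\P^2$. Let $\rho_2=|P|^2/(1+|z|^2)^{\deg P+1}$, where $P$ defines $C$. For $0<\delta\ll\varepsilon\ll1$, the set $\{\rho_1\ge\varepsilon,\ \rho_2\ge\delta\}$ is diffeomorphic to $W$, and its faces correspond to the pieces in (1) \cite{Dur}. Since $F$ preserves singular points, $\rho_k$ and $\rho_k'\circ F$ have the same zero set for $k=1,2$.

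We use the uniqueness of semialgebraic neighbourhoods. Suppose two continuous non-negative semialgebraic functions on a compact semialgebraic set have the same zeros. Then a semialgebraic homeomorphism carries a small sublevel set of one onto a small sublevel set of the other. It can be chosen isotopic to the identity through homeomorphisms that preserve finitely many given semialgebraic subsets. Indeed, these sublevel sets are regular neighbourhoods in suitable triangulations, and semialgebraic triangulations are unique \cite{Shi,SY}.

Apply this first to $\rho_1$, and then to $\rho_2$ on $\{\rho_1\ge\varepsilon\}$, preserving the curve, the set at infinity and $\{\rho_1=\varepsilon\}$. We obtain a semialgebraic homeomorphism $W\to W'$ that satisfies (1) and extends over $\{\rho_1=\varepsilon,\ \rho_2\le\delta\}$. This last set consists of solid tori around the components of the links, which gives (2). The exception is $Y=\B$, where each solid torus around $L_\infty$ is replaced by a product $\S^1\times\S^1\times[0,1]$ ending on a peripheral torus of $\Lambda$. This gives (3).

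Finally, a semialgebraic homeomorphism of compact polyhedra is isotopic to a PL one \cite{SY}, and a PL homeomorphism of compact smooth manifolds of dimension at most four is isotopic to a diffeomorphism \cite{Mun,Cerf}. An isotopy of the three-dimensional boundary restores the tori.
\end{proof}

A \textbf{node} of $E_c$ is a component that meets the rest of $D$ in at least three points. An \textbf{arrow} is a local branch of $D$ that meets $E_c$ and is not contained in it. We call $E_c$ \textbf{reduced} if it has a node and each of its other components either has self-intersection $\le-2$, or has self-intersection $0$ and joins a node to an arrow. An \textbf{elementary transformation} of such a $0$-curve blows up one of its two crossings and contracts its strict transform.

The next lemma adapts to our trees the arguments of Neumann \cite{Neu81} and Popescu-Pampu \cite[Section 9]{PP}.

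\begin{lemma}\label{rigid}
Suppose that $E_c$ and $E'_{c'}$ are reduced.
\begin{enumerate}
\item $Q_c$ is irreducible and has non-abelian fundamental group. Its JSJ pieces correspond to the nodes and have unique Seifert fibrations.
\item Let $G\colon Q_c\to Q'_{c'}$ be an orientation-preserving diffeomorphism that preserves the meridians of the arrows up to sign. After elementary transformations of the $0$-curves, $G$ is isotopic to a diffeomorphism that takes pieces $M_i$ to pieces $M_i'$ and all $f_i$, including those of the arrows, to $\epsilon f'_i$, for a single sign $\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Leave a node $D_0$ along a maximal chain $D_1,\dots,D_s$ of components of $E_c$ that are not nodes, where $s\ge0$. The chain ends at a node or an arrow, with meridian $f_{s+1}$, or it has a free end. In the last case its pieces form a solid torus, and $f_{s+1}$ denotes the suitably oriented meridian of that solid torus. In the homology of the boundary torus of $M_0$ we have
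$$f_{i-1}+f_{i+1}=-(D_i^2)f_i,\qquad \det(f_i,f_{i+1})=1,$$
where $\det$ is given by the boundary orientation, with a fixed sign convention.

If all $D_i^2\le-2$, then $\det(f_0,f_{s+1})\ge s+1$. Moreover $f_0,\dots,f_{s+1}$ are the lattice points on the compact boundary of the convex hull of the non-zero lattice points of the cone spanned by $f_0$ and $f_{s+1}$. If the chain is a $0$-curve, then $f_2=-f_0$.

Thus $M_0$, together with its adjacent solid tori, is Seifert fibred over a planar surface with non-empty boundary, and the number of boundary circles plus cone points is at least three. The base is not a disc with two cone points of order two, because $\S^3$ contains no Klein bottle. Hence the base is hyperbolic and the fibration is unique. The fibres of adjacent nodes are not parallel. So this is the JSJ decomposition \cite{Jaco}, which proves (1).

By uniqueness of that decomposition and of the fibrations, we may assume that $G$ preserves the pieces of the nodes and their fibrations. It then preserves the chains. Write $G_*f_0=\epsilon f_0'$. We know that $G_*f_{s+1}=\pm f'_{s'+1}$ and that $G_*$ preserves $\det$.

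If $\det(f_0,f_{s+1})>0$, the second sign is therefore $\epsilon$. The description by convex hulls gives $s=s'$ and $G_*f_i=\epsilon f_i'$ for all $i$. If the determinant vanishes, both chains are $0$-curves. Then $G_*f_2=\epsilon f_2'$ and $G_*f_1=\epsilon f_1'+kf_0'$ for some $k\in\Z$. Elementary transformations replace $f'_1$ by $f_1'\pm f_0'$, so we can arrange $k=0$.

An isotopy inside each chain now matches the parallel tori that separate its pieces. The sign is the same at all nodes because the tree is connected.
\end{proof}

\section{Quasisymmetric geometry determines the Lipschitz graph}\label{qs}

We write $a\lesssim b$ if $a/b$ is bounded, and $a\asymp b$ if $a\lesssim b\lesssim a$. Fix $c\in C\cup\{\infty\}$. Assume $0\in C$, and $c=0$ if $c$ is finite. Put $\rho(z)=|z|$ if $c$ is finite, and $\rho(z)=1/|z|$ otherwise.

Take generic linear coordinates $(x,y)$, and let $z\in C$ be close to $c$. Over the disc $|x-x(z)|<|x(z)|/2$, the part of $C$ near $c$ is a union of $d_c$ disjoint graphs of uniformly Lipschitz functions $y_j$. We call them the \textbf{sheets} at $z$. Here $d_c$ is the multiplicity if $c$ is finite, and the degree if $c=\infty$. The Puiseux expansions give
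$$|y_j-y_k|\asymp|z|\rho(z)^{a_{jk}},\qquad a_{jk}\ge0.$$

For branches $A,B$ at $c$, let $\mathbf a(A,B)$ be the non-increasing list of the positive exponents between one sheet of $A$ and the sheets of $B$ different from it. By monodromy it does not depend on the chosen sheet. The number of sheets of $A$ is one more than the length of $\mathbf a(A,A)$.

\begin{lemma}\label{scale}
If $f\colon C\to\Gamma$ is quasisymmetric, there is $\lambda_c>0$ such that $\mathbf a(f(A),f(B))=\lambda_c\,\mathbf a(A,B)$ for all branches $A,B$ at $c$.
\end{lemma}

\begin{proof}
We first match sheets, in the spirit of the bubble trick of \cite{NP}, and then count points. Normalize $f(0)=0$. Then
\begin{equation}\label{rel}
|f(w)-f(z)|\le\eta(|w-z|/|z|)\,|f(z)|,
\end{equation}
and $f^{-1}$ satisfies a similar inequality. Two points of one sheet within $t|z|$ of $z$ are joined in that sheet by an arc within $O(t|z|)$ of $z$. If $t$ is a small constant, \eqref{rel} shows that the image of this arc lies in one sheet at $f(z)$. The same holds for $f^{-1}$.

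Let $z\to c$ along $A$. Among the sheets not containing $z$, those of positive exponent are exactly those at distance $o(|z|)$ from $z$. By \eqref{rel} and the previous paragraph, $f$ induces a bijection $S\mapsto S'$ between these sheets and the analogous sheets at $f(z)$, and it respects branches. Thus $\mathbf a(A,B)=(a_i)$ and $\mathbf a(f(A),f(B))=(a_i')$ have the same length.

Put $\omega(z,t)=\max\{|f(w)-f(z)|:w\in C,\ |w-z|\le t\}$. The point of $S$ nearest to $z$ is sent into $S'$, and the point of $S'$ nearest to $f(z)$ comes from $S$. Hence
$$\eta(1)^{-1}\omega(z,\dist(z,S))\le\dist(f(z),S')\le\omega(z,\dist(z,S)).$$
Let $\delta_i(z)\asymp|z|\rho(z)^{a_i}$ be the $i$-th smallest of these distances for the sheets of $B$, and define $\delta_i'$ in the same way. As $\omega$ is non-decreasing in $t$, we get $\delta'_i(f(z))\asymp\omega(z,\delta_i(z))$. Therefore
\begin{equation}\label{sep}
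|w-z|\ge\delta_i(z)\quad\Longrightarrow\quad|f(w)-f(z)|\gtrsim|f(z)|\rho(f(z))^{a_i'}.
\end{equation}

For small $r$, choose $z_r\in C$ with $\rho(z_r)=r$, and put $r'=\rho(f(z_r))$. Quasisymmetry at $0$ shows that $\rho(z)\asymp r$ if and only if $\rho(f(z))\asymp r'$. The annulus $A\cap\{r\le\rho\le2r\}$ contains $\gtrsim r^{-2a_i}$ points whose mutual distances exceed the maximum of $\delta_i$ on it. Their images lie in a bounded number of sheets and are separated as in \eqref{sep}. So there are $\lesssim (r')^{-2a_i'}$ of them.

Using also $f^{-1}$, we obtain $r^{a_i}\asymp(r')^{a_i'}$. Thus $a_i'/a_i=\lim_{r\to0}\log r/\log r'$, which does not depend on $A$, $B$ or $i$.
\end{proof}

\begin{proof}[Proof of $(1)\Rightarrow(3)$ of Theorem \ref{outer}]
Put $\sigma_c=\sum_{j\ne k}a_{jk}$. By Lemma \ref{scale}, $f$ preserves $d_c$ and multiplies $\sigma_c$ by $\lambda_c$.

Let $P$ be the equation of $C$, let $d=\deg P$, and let $e(C)$ be the degree of the discriminant of $P$ with respect to $y$. A point $p\in C$ contributes $\mu(C,p)+i_p-1$ to the order of this discriminant, where $i_p$ is the intersection multiplicity of $C$ with the vertical line through $p$ \cite[Chapter 6]{Wall}. We also have $\chi(C)=d-\sum_p(i_p-1)$. Computing the discriminant from the sheets gives $\mu(C,p)=(d_p-1)^2+\sigma_p$ and
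\begin{equation}\label{disc}
d(d-1)-\sigma_\infty=e(C)=\sum_p\mu(C,p)+d-\chi(C).
\end{equation}
Since $f$ preserves $\chi$ and the Milnor numbers, it preserves every $\sigma_c$. So $\lambda_c=1$ unless all the lists at $c$ are empty, and $f$ preserves all the lists.

At a finite point, adding $1$ to the entries gives the characteristic exponents of the branches and the exponents of coincidence of tangent branches. At infinity, distinct branches $A,B$ pass through the same point exactly when $\mathbf a(A,B)$ is non-empty, and the lists give the characteristic and coincidence exponents relative to $L_\infty$. These data determine the resolution graphs of the germs of $\widetilde C\cup L_\infty$, with arrows labelled by branches \cite{GGP,Wall}. A homeomorphism also preserves the grouping of branches into irreducible components. Hence the Lipschitz graphs are isomorphic.
\end{proof}

\section{The resolution determines ambient Lipschitz geometry}\label{construction}

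A log diffeomorphism need not induce a Lipschitz map of $\C^2$. It does once it preserves a suitable linear form near each tangent direction, and the following lemma arranges this.

\begin{lemma}\label{correct}
Let $h$ be a log diffeomorphism, and let $T$ be a union of components of the trees $E_c$. Let $g,g'$ be rational functions whose divisors near $T$ and $h(T)$ are supported on $D,D'$ and correspond under $h$. Suppose that $g$ has non-zero order along every component of $T$. Then $h$ can be modified in an arbitrarily small neighbourhood of $T$, remaining a log diffeomorphism, so that $g'\circ h=g$ near $T$.
\end{lemma}

\begin{proof}
The connected components of $T$ are simply connected. Hence $g'\circ h=ge^\tau$ near $T$ for a single-valued $C^1$ function $\tau$.

Around a point of $T$ choose a chart in which $D$ is a union of axes, $\{u=0\}\subset T$ and $g=u^mv^n$, with $m\neq0$. Let $\psi$ be a cut-off function supported in the chart and equal to $1$ near its centre. Let $\kappa(u)$ be a cut-off function equal to $1$ near $0$, with very small support and with $|u||d\kappa|$ very small. A slowly varying function of $\log|u|$ has these properties. Put
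$$\zeta=\psi\kappa\tau/m,\qquad\theta(u,v)=(ue^{\zeta(u,v)},v).$$
We can ensure $|u||d_u\zeta|<1/2$. Then $\theta$ is a local diffeomorphism equal to the identity outside a compact subset of the chart, so it is a log diffeomorphism. We have $g\circ\theta=ge^{\psi\kappa\tau}$. Replacing $h$ by $h\circ\theta^{-1}$ therefore replaces $\tau$ by $((1-\psi\kappa)\tau)\circ\theta^{-1}$.

Do this first in disjoint charts around the singular points of $T$, so that $\tau$ vanishes near them. Cover the remaining compact part of $T$ by the interiors of finitely many sets $\{\psi=1\}$, in charts where $T=\{u=0\}$, and treat these charts in turn. Now each $\theta$ fixes $T$ pointwise. So the set of points of $T$ near which $\tau$ vanishes only grows, and in the end it is all of $T$.
\end{proof}

\begin{lemma}\label{descend}
Let $h$ be a rooted log diffeomorphism for resolutions $X,X'$ of $C,\Gamma$. There is a semialgebraic homeomorphism $H$ between open neighbourhoods of $\widetilde C\cup L_\infty$ and $\widetilde\Gamma\cup L_\infty$ that preserves $L_\infty$, takes $\widetilde C$ onto $\widetilde\Gamma$, and is bilipschitz on the affine part for the Euclidean distance. If $h$ is defined on all of $X$, then $H$ is defined on all of $\P^2$.
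\end{lemma}

\begin{proof}
Let $c$ range over $\operatorname{Sing}C\cup\{\infty\}$, and put $\mathcal E=\bigcup E_c$. For $c=p$, let $R_p$ be the strict transform of the first exceptional curve. The map $h$ preserves intersection numbers, hence the possible sequences of contractions. So it preserves the curves $R_c$.

For a component $E$ of $E_c$, let $k_E$ be the order of $dx\wedge dy$ along $E$. Let $\nu_E$ be the order of a generic linear form, centred at $c$ if $c$ is finite. On $R_p$ we have $(\nu,k)=(1,1)$, and on $R_\infty$ we have $(\nu,k)=(-1,-3)$. The other components $E$ of $E_c$ satisfy
$$\sum_{F\subset E_c}\nu_F\,F\cdot E=0,\qquad\sum_{F\subset E_c}k_F\,F\cdot E=-2-E^2,$$
and their intersection matrix is negative definite. Thus $h$ preserves all $\nu_E$ and $k_E$.

Let $T$ be a connected component of the closure of $E_c\setminus R_c$. It lies over one direction at $c$. Choose linear coordinates, centred at $c$ if $c$ is finite, in which this direction is $y=0$. Near $T$ the function $y/x$ is holomorphic, and the divisor of $x$ is $\sum\nu_EE$, with every $\nu_E\ne0$. Choose $x',y'$ for $h(T)$ in the same way. By Lemma \ref{correct} we may assume that
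\begin{equation}\label{x}
x'\circ h=x\quad\text{near each }T.
\end{equation}

Next we make $h$ semialgebraic. Cover $X$, or a compact neighbourhood of $D$, by finitely many semialgebraic holomorphic charts $(u,v)$ in which $D$ is a union of axes. We require $h$ to send each of them into such a chart $(u',v')$ of $X'$, with corresponding axes. We also require each chart to be of one of two kinds. In a chart of the first kind, \eqref{x} holds, and $x=u^mv^n$ and $x'=(u')^m(v')^n$ with $m\ne0$. A chart of the second kind has closure disjoint from every $T$.

Write $u'\circ h=ua$ if $\{u=0\}\subset D$, and $u'\circ h=a$ otherwise. Define $b$ from $v'\circ h$ in the same way. Replace $b$ by $(1-\psi)b+\psi\widetilde b$, where $\psi$ is a semialgebraic $C^1$ cut-off function and $\widetilde b$ is a polynomial in the real coordinates that is $C^1$-close to $b$ on the support of $\psi$. In a chart of the second kind, do the same with $a$. In a chart of the first kind, replace $a$ by the nearby solution of $a^mb^n=1$.

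Treat the charts in turn, starting with those of the first kind, with cut-off functions such that the sets $\{\psi=1\}$ still cover. Each step is $C^1$-small and yields a log diffeomorphism satisfying \eqref{x}. It makes $h$ semialgebraic on $\{\psi=1\}$, and keeps it semialgebraic on the sets already treated.

Now $h$ induces a semialgebraic homeomorphism $H$ with $H\circ\pi=\pi'\circ h$. To bound its derivative we use a description of the metric like that of Hsiang and Pati \cite{HP}. Let $\|\cdot\|$ be a Hermitian norm on $T_X(-\log\mathcal E)$, and choose one for $X'$ too. We have $h^*(du'/u')=du/u+da/a$, and continuous $1$-forms are bounded for this norm. The same applies to $h^{-1}$. Hence $\|dh(\xi)\|\asymp\|\xi\|$ for tangent vectors $\xi$ outside $\mathcal E$.

Near a point of $R_c$ that lies on no $T$, the map $\pi$ is $(u,v)\mapsto(u^{\pm1},u^{\pm1}v)$. There the Euclidean norm satisfies $|d\pi(\xi)|\asymp|u|^{\pm1}\|\xi\|$, which $h$ preserves up to bounded factors.

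Near $T$, the forms $\alpha=dx/x$ and $\beta=dy/x=(y/x)\alpha+d(y/x)$ are holomorphic sections of $\Omega^1(\log\mathcal E)$. The section $\alpha$ does not vanish, because its residues $\nu_E$ are non-zero. Complete it locally to a frame $(\alpha,\gamma)$ and write $\beta=s\alpha+t\gamma$. Since $\alpha\wedge\beta=x^{-2}dx\wedge dy$, the divisor of $t$ is $\sum(k_E+1-2\nu_E)E$. As $s$ and $t$ are bounded,
$$|d\pi(\xi)|\asymp|x|\bigl(|\alpha(\xi)|+|t|\,|\gamma(\xi)|\bigr)\asymp|dx(\xi)|+|xt|\,\|\xi\|.$$
The map $h$ preserves the first term on the right by \eqref{x}. It preserves the second up to bounded factors, because it preserves the divisor of $xt$.

By compactness, $H$ and $H^{-1}$ have bounded derivatives away from the finitely many singular points of the curves. If they are defined on all of $\C^2$, they are Lipschitz. Otherwise they are locally Lipschitz, and Lipschitz outside a large ball. They then become Lipschitz when we restrict $H$ to a smaller semialgebraic neighbourhood whose closure in $\P^2$ lies in its domain.
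\end{proof}

\begin{proof}[End of the proof of Theorem \ref{outer}]
The implication $(4)\Rightarrow(2)$ is trivial, and $(2)\Rightarrow(1)$ follows from the theorem on germs \cite{NP}.

Assume (3). The root and the exceptional curves form a basis of $H_2(X)$. The graph gives their intersection matrix, the number $R_\infty^2$ being determined by $\pi^*L_\infty\cdot R_\infty=1$. It also gives their intersections with the components of $\widehat C$ and, by adjunction, with the canonical class. So it determines the self-intersections and genera of all components of $D$. Lemmas \ref{plumb}(1) and \ref{descend} now give (4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
By Lemma \ref{scale}, $\Gamma$ has multiplicity one at every point. So it is smooth, and the Lipschitz graphs are isomorphic by Theorem \ref{outer}.

Let $P,P'$ be the equations of the curves. The divisor of $P$ has zero intersection with every curve, and the intersection matrix of $E_\infty$ is non-degenerate. Hence $P$ and $P'$ have equal orders along corresponding components of $E_\infty$ and $E'_\infty$, and these orders are $\le0$. Blowing up a point of $\widehat C\cap E$ creates a curve along which $P$ has order $\ord_EP+1$. Do this on both sides until the order is $0$ along all components of $E_\infty$ that meet $\widehat C$. Now $P$ and $P'$ are morphisms to $\P^1$, with zero fibres $\widehat C$ and $\widehat\Gamma$ and with corresponding polar divisors.

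Lemma \ref{plumb}(1) gives a log diffeomorphism between the plumbings of $E_\infty$ and $E'_\infty$. Their closed complements are $4$-balls \cite{Dur}, so it extends to a diffeomorphism $h\colon X\to X'$ by Cerf's theorem \cite{Cerf}. Applying Lemma \ref{correct} near $T=P^{-1}(\infty)$, we may assume that $P'\circ h=P$ near $T$. For large $|t|$ the whole fibre $P^{-1}(t)$ lies in this region. So $h$ is a rooted log diffeomorphism for the curves $\{P=t\}$ and $\{P'=t\}$. By Lemma \ref{descend}, a semialgebraic bilipschitz homeomorphism of $\C^2$ takes one onto the other.

The values $t$ for which $P^{-1}(t)$ is smooth and transverse to $E_\infty$ form a connected set, which contains $0$ and all large $t$. By Ehresmann's theorem and Lemmas \ref{plumb}(2) and \ref{descend}, $C$ is equivalent in the same sense to $\{P=t\}$. Likewise $\Gamma$ is equivalent to $\{P'=t\}$.
\end{proof}

\section{Ambient Lipschitz geometry of complex algebraic plane curves}

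Suppose that $\widetilde C$ has degree $d$ and does not contain $[0:1:0]$. The link at infinity of $C$ is then a closed $d$-braid around the $y$-axis, and its exponent sum is the number $e(C)$ of \eqref{disc}. In particular $e(C)\ge d-1$ if $C$ is connected.

Closed braids that are isotopic in the solid torus are conjugate \cite[Theorem 2.1]{KT}. An orientation-reversing homeomorphism of the solid torus that preserves the longitude up to sign is isotopic to a reflection. Hence:

\begin{itemize}
\item[$(*)$] closed braids related by such a homeomorphism have opposite exponent sums.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{ambient}]
By Lemmas \ref{plumb}(2) and \ref{descend}, (4) implies (1) and (3). Clearly (1) implies (2).

Assume (3). Every homeomorphism of $\P^2$ preserves orientation. So Lemma \ref{smooth} gives an orientation-preserving $G\colon W\to W'$ that matches the link exteriors $Q_p$ and preserves the meridians of their arrows up to sign.

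If $p$ is not an ordinary double point, then $E_p$ is reduced by minimality and has no $0$-curves, so Lemma \ref{rigid} applies. If $p$ is an ordinary double point, then $Q_p$ is a single piece whose fibre is the sum of the two meridians. As $G$ preserves orientation, it multiplies both meridians by the same sign, so the conclusion of Lemma \ref{rigid}(2) holds here too. On each remaining piece $M_i$ the sign is the same on all boundary tori, because the fibre has infinite order in $H_1(M_i)$. Since $D$ is connected, all signs agree. This proves (4).

Assume (2), and let $H$ be the given map. After a translation, $H(0)=0$. By \eqref{rel}, the maps $v\mapsto H(tv)/|H(tv)|$ of $\S^3$ are equicontinuous. They converge pointwise as $t\to\infty$ because $H$ is semialgebraic, so they converge uniformly. The same holds for $H^{-1}$. Thus $H$ extends to a semialgebraic homeomorphism of $\B$.

Suppose that $H$ preserves orientation. On a peripheral torus of $\Lambda$, the Hopf fibre is the longitude of framing $+1$, so $H|_{\S^3}$ preserves it up to sign. The map $G$ of Lemma \ref{smooth} therefore preserves the meridian of $R_\infty$ up to sign, and the argument above gives (4).

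Suppose that $H$ reverses orientation. Two Hopf fibres have linking number $1$, so $H$ reverses the orientation of exactly one of any two components of $\Lambda$. Hence $\Lambda$ has at most two components. Each end of an irreducible component $A$ of $C$ winds positively along a component of $\Lambda$, and $H$ preserves the orientation of that component if and only if it preserves the orientation of $A$. So $A$ has only one point at infinity.

Apply Lemma \ref{smooth} to $A$ and $H(A)$, in coordinates where their points at infinity are $p=[1:0:0]$. Filling $Q_p$ along the meridians of $A$ gives a solid torus containing the closed braid at infinity of $A$. Its longitude is the zero-framed longitude of the Hopf fibre over $p$, which $G$ preserves up to sign. By $(*)$ we get $e(A)=-e(H(A))\le0$, so $A$ has degree one.

In suitable linear coordinates $C$ is therefore given by $p_1(x)p_2(y)=0$. It is preserved by $(x,y)\mapsto(x,\sigma(y))$, where $\sigma$ is an orientation-reversing semialgebraic bilipschitz homeomorphism of $\C$ that fixes the zeros of $p_2$. Composing $H$ with this map reduces us to the previous case.
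\end{proof}

\begin{example}\label{sextics}
Let $A$ and $B$ be Zariski's sextics with six cusps, the cusps lying on a conic only for $A$. Take them transverse to $L_\infty$ and not passing through $[0:1:0]$. They have the same Lipschitz graph. Their complements in $\C^2$ are not homeomorphic, since their Alexander polynomials are $t^2-t+1$ and $1$ \cite{Zar,Lib}.

Let $\varphi(x,y)=(x,x^2-y)$, which is an involution. Translate $A$ so that it meets $\varphi(B)$ transversally at smooth points. Put
$$C=A\cup\varphi(B),\qquad\Gamma=\varphi(C)=B\cup\varphi(A).$$
Each of these curves has components of degrees $6$ and $12$, with six cusps each, which meet in $72$ ordinary double points. The component of degree $12$ has six branches at infinity, of the form $y=x^2-b_ix+O(1)$ with distinct $b_i$. So the Lipschitz graphs are isomorphic.

Thus $C$ and $\Gamma$ are bilipschitz homeomorphic, and they differ by an automorphism of $\C^2$. Yet no quasiconformal homeomorphism of $\C^2$, semialgebraic or not, takes $C$ onto $\Gamma$. By Lemma \ref{scale} it would preserve the degrees of the components, so it would take $A$ onto $B$.
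\end{example}

\section{Topological type determines ambient Lipschitz geometry up to automorphism}

Throughout this section, $F$ is a semialgebraic homeomorphism of $\C^2$ with $F(C)=\Gamma$. By Lemma \ref{smooth} it induces a homeomorphism between the links at infinity of any subcurve of $C$ and of its image.

We use the Abhyankar--Moh--Suzuki theorem \cite{AM,Suz74}: a plane curve isomorphic to $\C$ is taken to a line by an automorphism, and in a polynomial embedding $(x(t),y(t))$ with non-constant entries one degree divides the other.

\begin{lemma}\label{orient}
If $F$ reverses orientation, then an automorphism takes $C$ to a curve $p_1(x)p_2(y)=0$. Consequently $F$ can always be chosen to preserve orientation.
\end{lemma}

\begin{proof}
Give each irreducible component of $C$ a sign, according to whether $F$ preserves its orientation. Let $A$ be a connected union of components of one sign. Up to reversing all components, the link at infinity of $F(A)$ is the mirror image of that of $A$.

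For a closed $d$-braid with exponent sum $e$, every exponent of the variable $v$ in the HOMFLY polynomial is at least $e-d+1$ \cite{Mor,FW}. Taking the mirror image changes the signs of these exponents. By \eqref{disc}, for $A$ we have $e-d+1=\sum_p\mu(A,p)+b_1(A)\ge0$, and likewise for $F(A)$. Hence this number is zero, and $A\cong\C$. So all components of $C$ are isomorphic to $\C$, and those of the same sign are disjoint.

If two components are disjoint, the equation of one has no zero on the other, so it is constant there. If all components are disjoint, $C$ therefore becomes a union of parallel lines. Otherwise let $A$ and $B$ be components that meet. We may assume that $A=\{x=0\}$. Parametrize $B$ by $(x(t),y(t))$ and put $m=\deg x\ge1$. Automorphisms $y\mapsto y-cx^k$ allow us to assume $\deg y<m$.

The link of $B$ is then a closed $m$-braid with exponent sum $m-1$, and its axis is the link of $A$. The same holds for $F(A)$ and $F(B)$, with the same linking number $m$. By $(*)$, $m=1$. So $B$ is a horizontal line. Every other component has the sign of $A$ or of $B$, so it is parallel to one of them.

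The last assertion follows by composing $F$ with a map $(x,\sigma(y))$, as in the previous section.
\end{proof}

From now on $F$ preserves orientation. We call a curve \textbf{special} if it is contained in finitely many fibres of a polynomial whose general fibre is $\C$ or $\C^*$.

\begin{lemma}\label{reduced}
A curve that is not special has a model in which $E_\infty$ is reduced.
\end{lemma}

\begin{proof}
In any model, let $E\subset E_\infty$ be a component with $E^2\ge0$ that is not a node.

Suppose that $E^2\ge E\cdot\widehat C$. Blow up the points of $E\cap\widehat C$, and then crossings on $E$, until $E^2=0$. Now $E$ is the fibre over $\infty$ of a ruling of the surface. It is disjoint from $\widehat C$ and meets the rest of $E_\infty$ at most twice. The ruling is therefore a polynomial which shows that $C$ is special. If $E\cdot\widehat C=2$, then $E=E_\infty$ and $X\cong\P^2$. In this case $C$ is a conic $xy=c$, which is special too.

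So $E^2=0$ and $E\cdot\widehat C=1$, and $E$ meets one other component $E_1$ of $E_\infty$. Elementary transformations of $E$ make $E_1^2$ arbitrarily large without changing its number of crossings. By the previous paragraph, $E_1$ is a node.

Now contract $(-1)$-curves of $E_\infty$ that are not nodes, for as long as possible. Since $E_\infty$ is not negative definite, it is never a single $(-1)$-curve, so each contraction gives a model. For the same reason $E_\infty$ is not a chain of curves of self-intersection $\le-2$. Hence the final tree has a node and is reduced.
\end{proof}

\begin{lemma}\label{special}
If $C$ is special, then so is $\Gamma$, and there is a marked diffeomorphism between the exteriors of suitable models.
\end{lemma}

\begin{proof}
By theorems of Saito and Suzuki \cite{Sai,Suz77}, a polynomial with general fibre $\C^*$ becomes $x^pz^q$ after automorphisms of $\C^2$ and $\C$. Here $p,q$ are coprime positive integers, and either $z=y$ and $l=0$, or $z=x^ly+r(x)$ with $\deg r<l$ and $r(0)\ne0$. So after an automorphism a special curve is a union of parallel lines, or has equation
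$$x^az^b\prod_{i=1}^k(x^pz^q-c_i)=0,$$
with $a,b\in\{0,1\}$ and distinct $c_i\neq0$.

The sheets at infinity of the $i$-th factor are
$$y=-r(x)x^{-l}+\gamma x^{-l-p/q}\ \ (\gamma^q=c_i),\qquad x\sim\gamma y^{-q/(p+lq)}\ \ (\gamma^{p+lq}=c_i).$$
For $l>0$, those of $z=0$ are $y=-r(x)x^{-l}$ and $x\sim\gamma y^{-1/l}$, where $\gamma^l=-r(0)$. Thus varying the $c_i$ and $r$ gives a connected equisingular family, and when $b=0$ we may even allow $r=0$. Up to automorphisms and such deformations, a special curve is a union of parallel lines or one of the following:
\begin{enumerate}
\item[(I)] $x^ay^b\prod_{i=1}^k(x^my^n-c_i)=0$, with $m,n$ coprime and positive;
\item[(II)] $x^az\prod_{i=1}^k(x^pz^q-c_i)=0$, with $z=x^ly+1$ and $k,l\ge1$.
\end{enumerate}
Each component isomorphic to $\C^*$ has the link at infinity of a curve $x^my^n=1$. This link consists of two oppositely oriented orbits of a circle action on $\S^3$. They are torus knots of type $(m,-n)$ with linking number $mn$, so the link determines the pair $\{m,n\}$.

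We show that $\Gamma$ is special. If $C$ has no component $\C^*$, its link is trivial or a Hopf link, and Lemmas \ref{rigid}(1) and \ref{reduced} show that $\Gamma$ is special. Otherwise $C$ has a component $A\cong\C^*$ whose equation is a non-zero constant on each other component: take $x^pz^q=c_1$ if $k\ge1$, and $z=0$ if $k=0$.

Suppose that $F(A)$ is not special. Its link exterior is Seifert fibred, so by Lemma \ref{rigid}(1) its reduced tree has one node, whose fibre is an orbit of the circle action. By the proof of that lemma, this fibre has non-negative determinant with the meridians of both arrows. But an orbit has determinants $1$ and $-1$ with them. So $F(A)$ is special. By the list above, its equation $P'$ has general fibre $\C^*$.

Every end of another component of $C$ has linking number zero with the link of $A$. Hence $P'$ has order zero at every end of the other components of $\Gamma$. It is then bounded on each of them, and so constant. Thus $\Gamma$ is special.

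It remains to see that the topology determines the discrete parameters. This is clear if there is no component $\C^*$. In (I) all components $\C^*$ have the same pair $\{m,n\}$. The lines $x=0$ and $y=0$ link each of their ends $\pm n$ and $\pm m$ times, respectively. This determines $k,m,n,a,b$ up to exchanging $x$ and $y$. In (II) one component has the pair $\{l,1\}$, and $k$ components have the pair $\{p+lq,q\}$, whose product is larger. This distinguishes (II) from (I) and determines $k,l,p,q$, while $a$ is the number of lines. Hence, after automorphisms, $C$ and $\Gamma$ are joined by equisingular deformations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{aut}]
Only the direct implication needs proof. We first find a marked diffeomorphism between the exteriors of models $X$ and $X'$. If one of the curves is special, Lemma \ref{special} provides it. Otherwise choose the models of Lemma \ref{reduced} and apply Lemma \ref{smooth} with $Y=\S^4$. Then apply Lemma \ref{rigid} to $Q_\infty$, and treat the other pieces and the signs as in the proof of $(3)\Rightarrow(4)$ of Theorem \ref{ambient}.

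Conjugating $\Gamma$ if necessary, we obtain from Lemma \ref{plumb}(2) a log diffeomorphism $h\colon X\to X'$. We choose it biholomorphic over a neighbourhood of the indeterminacy points of the birational map $X'\dashrightarrow\P^2$. The blowing ups that remove these points can then be transported to $X$, and $h$ lifts. So we may assume that $X'$ is a resolution of $\Gamma$.

The components of $E'_\infty$ other than $R'_\infty$ can be contracted one by one. Since $h$ preserves intersection numbers, the corresponding components of $E_\infty$ can be contracted in the same order. Contract also the divisors $E_p$ over the singular points of $C$. We obtain a smooth projective surface in which $\C^2$ is the complement of a single smooth rational curve of self-intersection $1$. This pair is isomorphic to $(\P^2,L_\infty)$, and the isomorphism restricts to a polynomial automorphism $\varphi$ of $\C^2$.

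Now $X$ is a resolution of $\varphi(C)$ and $h$ is rooted. Lemma \ref{descend} gives a semialgebraic bilipschitz homeomorphism $H$ of $\C^2$ with $H(\varphi(C))=\Gamma$.
\end{proof}

\end{document}
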